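\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Rigidity and existence of complete Delaunay metrics\\ with prescribed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete Delaunay triangulated plane with quadratic area growth is determined, up to scaling, by its PL conformal class and its curvature. The curvature is arbitrary, and there is no condition on the degrees of the vertices or the shapes of the triangles. Rigidity fails for area growth $s^2(\log s)^{1+\ep}$. We also prove an existence theorem. In the class of the hexagonal plane, for instance, every summable curvature whose values and sum are less than $2\pi$ is realized by a complete Delaunay metric, unique up to scaling. The rigidity and existence theorems hold on one-ended surfaces of finite genus.
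\end{abstract}

\section{Introduction}\label{intro}
Let $T=(V,E,F)$ be a locally finite triangulation of a connected oriented surface $\Sigma$ with empty boundary. Loops and multiple edges are allowed. A \emph{PL metric} $l$ assigns lengths to the edges so that the strict triangle inequalities hold in every face. Gluing the Euclidean triangles gives a flat cone metric $d$ on $\Sigma$, and $l$ is called \emph{complete} when $d$ is. The \emph{curvature} at a vertex $i$ is
\[
K_i=2\pi-\Theta_i,
\]
where $\Theta_i$ is the cone angle. The metric is \emph{Delaunay} if the two angles facing each edge add up to at most $\pi$.

Luo \cite{Luo} proposed the vertex scaling $(u*l)_{ij}=e^{u_i+u_j}l_{ij}$, $u:V\to\mathbb R$, as the discrete form of a conformal change. Bobenko, Pinkall and Springborn \cite{BPS} regarded the circumdisk of each triangle as a Klein model. This produces a hyperbolic metric $l^*$ on $\Sigma\setminus V$, with cusps at $V$, which vertex scaling leaves unchanged. One can therefore let the triangulation vary.

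\begin{definition}[\cite{BPS,GLSW}]\label{plc}
Two Delaunay PL metrics $(T,l)$ and $(T',l')$ on $\Sigma$ with the same vertex set $V$ are \emph{PL conformal} if there is an isometry from $l^*$ to $l'^*$ isotopic to the identity relative to $V$. We identify the two surfaces by this isometry, and say that the metrics \emph{differ by scaling} if $d'$ is then a constant multiple of $d$.
\end{definition}

When $T'=T$ and $l'=u*l$, differing by scaling means that $u$ is constant. The central question of the theory is the following.

\begin{problem}[\cite{Luo}]\label{prob}
Which functions $K:V\to(-\infty,2\pi)$ occur as curvatures in a given PL conformal class? Does the curvature determine the metric up to scaling?
\end{problem}

For closed surfaces the answer is due to Gu, Luo, Sun and Wu, after the rigidity results of \cite{Luo,BPS}.

\begin{theorem}[\cite{GLSW}]\label{glsw}
Let $\Sigma$ be closed, and let $K:V\to(-\infty,2\pi)$ satisfy $\sum K_i=2\pi\chi(\Sigma)$. Every PL conformal class on $(\Sigma,V)$ contains a Delaunay PL metric with curvature $K$, unique up to scaling.
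\end{theorem}

Dai, Ge and Ma \cite{DGM} drew attention to Problem \ref{prob} on non-compact surfaces, where it is natural to ask for complete metrics. The case $K\equiv0$ is now well understood. Rigidity of the regular hexagonal plane was proved by Wu, Gu and Sun \cite{WGS} among uniformly acute metrics, and in \cite{DGM} and by Luo, Sun and Wu \cite{LSW} among Delaunay metrics. Its incomplete flat vertex scalings were recently classified in \cite{Hex}. Dai and Wu \cite{DW} treated other triangulations of $\mathbb C$ under uniform angle bounds. Luo, Luo and Rao \cite{LLR} removed all such bounds by a rigidity theorem for convex subsets of $\HH^3$. Together with \cite{LW,Zhao}, this led to the uniformization of non-compact polyhedral surfaces by Luo, Luo, Rao and Zhao \cite{LLRZ}.

In all these results the target metric has no cone points. When $K\not\equiv0$ the surface does not lie in $\mathbb C$, and neither M\"obius transformations nor convex hulls in $\HH^3$ are available. To our knowledge, no rigidity theorem of this kind was known for general $K$. Our main result provides one. We say that $l$ has \emph{quadratic area growth} if the $d$-ball of radius $s$ about a fixed point has area $O(s^2)$.

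\begin{theorem}\label{main}
Let $\Sigma$ be the plane, or more generally a closed surface with one point removed. Let $(T,l)$ and $(T',l')$ be complete Delaunay PL metrics on $\Sigma$ which are PL conformal and have the same curvature. If $l$ has quadratic area growth, then $l$ and $l'$ differ by scaling.
\end{theorem}

The curvature may change sign and need not be bounded or summable. Nothing is assumed about angles, degrees, circumradii, or the growth of $l'$. The theorem applies, for example, to every doubly periodic polyhedral plane. It also applies whenever $\sum K_i^-<\infty$, in particular whenever $K\ge0$, since on a complete PL surface
\begin{equation}\label{fiala}
\Area_d B(o,s)\le\Big(\pi+\tfrac12\sum K_i^-\Big)s^2
\end{equation}
by the classical comparison inequality of Fiala; see \cite[\S\S2--3]{BZ}. For $K\equiv0$ we get a new proof of the discrete Liouville theorem of \cite{LLR} for Delaunay triangulations of $\mathbb C$.

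Our second result concerns existence. It is a non-compact version of Theorem \ref{glsw} in the class of finite total curvature, which is also the natural class in the smooth theory \cite{Huber,HT}. Write $R_\Delta$ for the circumradius of a triangle $\Delta$, and fix $o\in V$.

\begin{theorem}\label{exist}
Let $\Sigma$ be as in Theorem \ref{main}. Let $(T,l)$ be a complete Delaunay PL metric with $\sum|K_i|<\infty$ and $\sum K_i<2\pi\chi(\Sigma)$, such that $R_\Delta/d(o,\Delta)\to0$ as $\Delta\to\infty$. Suppose $\bar K:V\to(-\infty,2\pi)$ satisfies
\[
\sum|\bar K_i|<\infty,\qquad \sum\bar K_i<2\pi\chi(\Sigma).
\]
Then there is a complete Delaunay PL metric with curvature $\bar K$ which is PL conformal to $(T,l)$. It is unique up to scaling.
\end{theorem}

The hypotheses on $(T,l)$ hold for the hexagonal plane, and for any Delaunay triangulation of $\mathbb C$ with bounded circumradii. By the Cohn-Vossen inequality \cite{Huber}, a summable $\bar K$ with $\sum\bar K_i>2\pi\chi(\Sigma)$ is never the curvature of a complete metric. So for these classes and for summable curvature, Problem \ref{prob} is settled except for existence when $\sum\bar K_i=2\pi\chi(\Sigma)$, which we do not treat.

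Completeness of $l'$ is needed in Theorem \ref{main}, as the spirals in \cite{WGS,DGM} show. The theorem is also false for surfaces with two ends; see Remark \ref{twoends}. The growth condition is optimal up to a logarithmic factor.

\begin{theorem}\label{sharp}
Let $T$ be a simplicial triangulation of the plane with bounded degree and transient $1$-skeleton, and let $l\equiv1$. There is a bounded non-constant $u$ such that $u*l$ is complete and Delaunay and has the same curvature as $l$. For each $\ep>0$ there is such a $T$ with area growth $O(s^2(\log s)^{1+\ep})$.
\end{theorem}

Theorems \ref{main} and \ref{exist} rest on the horocyclic Voronoi decomposition of $l^*$, which goes back to \cite{BE,EP}; see \cite{S} for its role in PL conformal geometry. We use the elementary fact that the hyperbolic area of the cell of $i$ equals the cone angle $\Theta_i$. Prescribing curvature is thus a semi-discrete optimal transport problem on one fixed hyperbolic surface. As in the work of He \cite{He} and in \cite{DW}, we show first that the conformal factor is bounded and then that it is constant. We do not linearize, however, and do not use recurrence of the cotangent weights, which can fail even for $K\equiv0$ \cite{LLLR}. Instead we prove nonlinear forms of the classical Caccioppoli and Courant--Lebesgue estimates. Semiconcavity replaces the angle bounds, in the spirit of the stability estimates for optimal transport in \cite{DM}.

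Section \ref{sec-main} contains the proof of Theorem \ref{main}. It is reduced to Lemma \ref{mp} and Proposition \ref{osc} in Section \ref{outline}, and these are proved in Sections \ref{p1} and \ref{p2}. Theorems \ref{exist} and \ref{sharp} are proved in Sections \ref{sec-exist} and \ref{sec-sharp}. Section \ref{hyp}, which does not depend on the other proofs, supplies the hyperbolic geometry used along the way. It ends by restating Theorem \ref{main} as a rigidity theorem of Cauchy--Alexandrov type.

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{Outline of the proof}\label{outline}
Place a triangle $\Delta$ of $(T,l)$ in $\mathbb C$, with vertices $z_i$ and circumcenter $z_\Delta$. On $\Delta$ put
\begin{equation}\label{model}
h=\sqrt{R_\Delta^2-|z-z_\Delta|^2},\qquad ds^2=\frac{|dz|^2+dh^2}{h^2},\qquad b_i=\log\frac{|z-z_i|^2+h^2}{2h}.
\end{equation}
The graph of $h$ is the ideal triangle above $\Delta$ in the upper half-space. The metric $ds^2$ is $l^*$, and $b_i$ is a Busemann function which tends to $-\infty$ at $i$. Let $S=(\Sigma\setminus V,l^*)$. The symbols $ds$, $dA$, $\nabla$ and $\dist$ always refer to $S$ or its universal cover. The following facts are proved in Section \ref{hyp}.

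\begin{proposition}\label{dict}
Let $(T,l)$ be a complete Delaunay PL metric on any surface, closed or not.

(1) $S$ is complete. For each lift $\xi\in\partial\HH^2$ of a vertex $i$, the functions $b_i$ on the triangles at $\xi$ extend to one Busemann function $b_\xi$ on $\HH^2$. The minimum $\ph=\min_\xi b_\xi$ is locally finite and descends to $S$. The function $r=e^\ph$ satisfies $h/2\le r\le h$.

(2) For $\xi\ne\eta$, the quantity $\lambda_{\xi\eta}=|\nabla b_\xi-\nabla b_\eta|\,e^{(b_\xi+b_\eta)/2}$ is constant on $\HH^2$. It equals the integral of $\min(e^{b_\xi},e^{b_\eta})\,ds$ over the geodesic $\xi\eta$. If this geodesic is an edge of $T$, then $\lambda_{\xi\eta}$ is its length in $l$.

(3) Let $C_i$ be the image in $S$ of $\{b_\xi=\ph\}$, together with $i$. This \emph{Voronoi cell} is a compact neighborhood of $i$ in $\Sigma$, and its hyperbolic area is $\Theta_i$.

(4) For $U\subset V$ and $s>0$,
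\[
\sum_{i\in U}\int_{C_i}\min(r,s)^2\,dA\le2\Area_d\{z:d(z,U)\le s\}.
\]

(5) $S$ and $\ph$ determine $d$. Adding a constant $c$ to $\ph$ multiplies $d$ by $e^c$.
\end{proposition}

Let $\delta$ be the distance on $\Sigma$ given by the length element $r\,ds$. Since $|dz|\le h\,ds$, we have $d\le2\delta$, so closed $\delta$-balls are compact. If $b_\xi(x)=\ph(x)$, then $b_\xi=\ph$ on the whole ray from $x$ to $\xi$, and this ray has $\delta$-length $r(x)$. As $|\nabla r|=r$, it follows that
\[
r(x)=\delta(x,V)=\delta(x,i)\qquad\text{for }x\in C_i.
\]
Write $i(x)$ for the vertex whose cell contains $x$; it is unique for almost every $x$. Put $\rho=1+\delta(o,\cdot)$. Then $r\le\rho$ and $\rho(i(x))\le2\rho(x)$. If $l$ has quadratic area growth, Proposition \ref{dict}(4) gives a constant $A$, depending only on the growth constant, such that
\begin{equation}\label{area}
\int_{\{\rho(i(x))\le s\}}\min(r,s)^2\,dA\le As^2,\qquad\int_{\{\rho\le s\}}r^2\,dA\le As^2\qquad(s\ge1).
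\end{equation}

We shall use level curves of $\rho$ and of similar distance functions. Such a function can be uniformly approximated by one that is continuous on $\Sigma$, smooth on $S$, and obeys twice the gradient bound. This affects only constants. So we argue as if almost every level set were a finite union of disjoint smooth Jordan curves in $S$.

For the rest of Section \ref{sec-main}, let $l$ and $l'$ be as in Theorem \ref{main}. Primes denote the objects attached to $l'$. Both metrics have the same hyperbolic surface $S$, so $b'_\xi=b_\xi+w_i$ for some $w:V\to\mathbb R$. (If $l'=u*l$, then $w=2u$.) Define
\[
W=\ph'-\ph,\qquad\text{so that}\quad r'=e^Wr.
\]
This is a continuous function on $\Sigma$, equal to $w_i$ near each vertex $i$. By Proposition \ref{dict}(5), it suffices to show that $W$ is constant. The first ingredient is a maximum principle.

\begin{lemma}\label{mp}
The maximum and the minimum of $W$ over a compact subsurface $\Omega\subset\Sigma$ are attained on $\partial\Omega$.
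\end{lemma}

The second ingredient turns a lower bound for $w$ into a bound for the oscillation of $W$.

\begin{proposition}\label{osc}
There is a constant $C_0=C_0(A)$ with the following property. Let $N\ge2$ be an integer, and let $1\le H\le N$, $\beta\in\{0,1\}$, $a\in\mathbb R$, $x_0\in\Sigma$ and $P\ge\rho(x_0)$. Suppose that
\begin{equation}\label{lower}
w_j\ge a-H-\beta\log^+\frac{\rho(j)}P\qquad\text{for all $j\in V$ with }\delta'(x_0,j)\le e^{a+20N}P.
\end{equation}
Let $Y$ be the distance from $x_0$ for the length element $\max(r,e^{-a}r')\,ds$. Then there is a compact connected subsurface $\Omega\supset\{Y\le P\}$, with connected complement, such that the oscillation of $\min(W,a)$ on each boundary curve of $\Omega$ is at most $C_0\sqrt{\beta+H/N}$.
\end{proposition}

Fix a compact connected subsurface $\Sigma_0\ni o$ whose complement is an open annulus. A Jordan curve disjoint from $\Sigma_0$ separates $\Sigma$. Hence, if a boundary curve of the surface $\Omega$ above misses $\Sigma_0$, it is the whole of $\partial\Omega$.

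\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{osc} three times.

\emph{Step 1: $W\ge-\log\rho-C_1$ for some $C_1$.} Suppose instead that $m=e^W\rho$ has infimum $0$. Fix an integer $N>2C_0+1$. There are points $x_0$, with $m(x_0)$ arbitrarily small, such that
\[
m\ge\tfrac12m(x_0)\quad\text{on the $\delta'$-ball of radius $e^{21N}m(x_0)$ about $x_0$.}
\]
Indeed, start at a point where $m$ is small, and as long as this condition fails, move to a point which violates it. An infinite sequence of moves would be $\delta'$-Cauchy. By completeness it would converge to a zero of $m$, and $m$ has none.

Take $P=\rho(x_0)$, $a=W(x_0)+N-1$, $H=N$ and $\beta=1$. Then \eqref{lower} holds. Since $W(x_0)\le\log m(x_0)$, we may assume $a<\min_{\Sigma_0}W$. Let $\Omega$ be given by Proposition \ref{osc}. By Lemma \ref{mp}, some boundary curve $\Gamma$ of $\Omega$ contains a point where $W\le W(x_0)$. The oscillation of $\min(W,a)$ on $\Gamma$ is less than $N-1$, so $W<a$ on $\Gamma$. Thus $\Gamma$ misses $\Sigma_0$ and equals $\partial\Omega$. By Lemma \ref{mp} again, $W<a$ on $\Omega$.

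Now follow a $\delta$-shortest path from $x_0$ to $o$ up to the first point $y$ with $W(y)=a$. Until then $e^{-a}r'\le r$, so $Y(y)\le\delta(x_0,o)\le P$. Hence $y\in\Omega$, a contradiction.

\emph{Step 2: $W$ is bounded.} Take $x_0=o$, $a=W(o)+2C_0+1$ and $\beta=1$, and let $P$ be so large that $\Sigma_0\subset\{Y<P\}$. By Step 1, \eqref{lower} holds for any large integer $H=N$. The resulting $\Omega$ has one boundary curve. By Lemma \ref{mp}, $W$ takes the value $W(o)$ on this curve. Hence $|W-W(o)|\le2C_0$ on $\partial\Omega$, and therefore on $\Omega$. Let $P\to\infty$.

\emph{Step 3: $W$ is constant.} Take $x_0=o$, $a=1+\sup W$, $H=a-\inf W$ and $\beta=0$, with $P$ large as before. For every large $N$, Proposition \ref{osc} and Lemma \ref{mp} bound the oscillation of $W$ on $\{Y\le P\}$ by $C_0\sqrt{H/N}$. Let $N\to\infty$ and then $P\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{mp}}\label{p1}
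Lift a point $x\in S$ to $\HH^2$, and choose $\xi$ and $\eta$ with $\ph(x)=b_\xi(x)$ and $\ph'(x)=b'_\eta(x)$. They are unique for almost every $x$. Let $i=i(x)$ and $j=j(x)$ be the corresponding vertices, so that $x\in C_i\cap C'_j$.

Along the ray from $x$ to $\xi$, the function $\ph$ decreases with unit speed, while $\ph'$ is $1$-Lipschitz. So $W$ is nondecreasing along this ray. In the same way $W$ is nonincreasing along the ray from $x$ to $\eta$. In particular
\begin{equation}\label{gap}
w_j+g(x)=W(x)\le w_i,\qquad\text{where } g(x)=b_\eta(x)-b_\xi(x)\ge0.
\end{equation}
The equality of the curvatures enters only through Proposition \ref{dict}(3): for each vertex $k$, the cells $C_k$ and $C'_k$ have the same area.

\begin{proof}[Proof of Lemma \ref{mp}]
Suppose $\max_{\partial\Omega}W<c<\max_\Omega W$, and let $D=\Omega\cap\{W>c\}$. This set is open and nonempty, and a path in $\{W>c\}$ which meets $D$ stays in $D$. By the monotonicity along rays,
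\[
\bigcup_{k\in V\cap D}C'_k\ \subset\ D\ \subset\bigcup_{k\in V\cap D}C_k.
\]
The two unions are compact and have the same finite area. The part of $D$ outside the first union is thus open and null, hence empty. So $D$ is both open and compact, which is impossible in $\Sigma$. For the minimum, exchange $l$ and $l'$.
\end{proof}

\subsection{Proof of Proposition \ref{osc}}\label{p2}
In this section $C$ denotes constants which depend only on $A$. Call $f:S\to\mathbb R$ a \emph{potential} if its lift is a locally finite minimum of Busemann functions, with arbitrary additive constants. For $0<\tau\le1$, let $M_\tau f(x)$ be the mean of $f$ over the circle of radius $\tau$ about $x$ in $\HH^2$, and put
\[
\EE_f(x,\tau)=f(x)+\tfrac12\tau^2-M_\tau f(x).
\]

\begin{lemma}\label{semi}
Let $f$ be a potential.

(1) At each point $x$ where $f$ is differentiable, $\EE_f(x,\tau)\ge0$. Moreover, every Busemann function $b\ge f$ satisfies
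\[
\tfrac12\tau|\nabla b-\nabla f|(x)-(b-f)(x)\le3\,\EE_f(x,\tau).
\]

(2) Given $s\ge1$ and $\ep>0$, let $\tau(x)$ be the least integer power of $2$ which is at least $\ep r(x)/s$. Then
\[
\int_{\{\rho\le s,\ \tau\le1\}}\EE_f(x,\tau(x))\,dA\le C\ep^2.
\]
\end{lemma}

\begin{proof}
(1) For a unit vector $v$ at $x$, let
\[
p(v)=f(x)+\tau\,df(v)+\tfrac12\tau^2-f(\exp_x\tau v).
\]
The mean of $p$ is $\EE_f(x,\tau)$. A Busemann function has second derivative at most $1$ along geodesics. So $b\ge f$ implies $f(\exp_x\tau v)\le b(x)+\tau\,db(v)+\tau^2/2$, that is,
\[
p(v)\ge\tau(df-db)(v)-(b-f)(x).
\]
Choosing for $b$ a function that attains the minimum at $x$ shows $p\ge0$. For general $b$, one third of the directions $v$ satisfy $(df-db)(v)\ge\frac12|\nabla f-\nabla b|$. This proves (1).

(2) Let $B\subset\HH^2$ be a unit ball with center $y$. Take a fixed smooth radial cutoff $\kappa\ge0$ which equals $1$ on $B$. Then $|\kappa-M_\tau\kappa|\le C\tau^2$. Since $M_\tau$ is self-adjoint and $f$ is $1$-Lipschitz, for constant $\tau\le1$ we get
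\[
\int_B\EE_f(x,\tau)\,dA\le\int\kappa\,\EE_f\,dA=\frac{\tau^2}2\int\kappa\,dA+\int(f-f(y))(\kappa-M_\tau\kappa)\,dA\le C\tau^2.
\]
On $B$ the ratio $r/r(y)$ lies in $[e^{-1},e]$. So $\tau(x)$ takes at most four values there, each at most $C\ep r(y)/s$. Thus the integral of $\EE_f(x,\tau(x))$ over $B\cap\{\rho\le s,\ \tau\le1\}$ is at most $C\ep^2r(y)^2/s^2$. Because $r\le\rho$, this set is empty unless $\rho(y)\le3s$. Now integrate over $y\in S$, and use Fubini's theorem and \eqref{area}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
We keep the notation $\xi,\eta,i,j,g$ of Section \ref{p1}. Call a vertex \emph{admissible} if it lies in the $\delta'$-ball in \eqref{lower}. The definition of $Y$ gives
\[
\rho\le P+Y,\qquad\delta'(x_0,\cdot)\le e^aY,\qquad|\nabla Y|\le r\ \text{ on }\{W<a\}.
\]
Put
\[
\UU=\{x\in S:\ P<Y(x)<e^NP,\ W(x)<a\},\qquad Q=36e^{3N}P.
\]

\emph{Claim 1: For $x\in\UU$, the vertex $j=j(x)$ is admissible and $Y(j)\le Q$.}

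We have $r(x)\le\rho(x)\le2e^NP$. Hence $\delta'(x_0,j)\le e^aY(x)+r'(x)\le3e^{a+N}P$, and $j$ is admissible. On the ray from $x$ to $\eta$ we have $W<a$. At distance $t$ from $x$ on this ray, $r\le r(x)\min(e^t,e^{g-t})$. Therefore $Y(j)\le Y(x)+2r(x)e^{g/2}$. Let $\mu=1+Y(j)/P$. By \eqref{gap} and \eqref{lower}, $g\le a-w_j\le N+\log\mu$. So $\mu\le6e^{3N/2}\sqrt\mu$, which proves Claim 1.

\medskip
Next we define a test function on $V$. Let
\[
\psi_k=a-\tfrac32\log^+\frac{Y(k)}Q,\qquad
Z_k=\begin{cases}(\psi_k-w_k)^+&\text{if $k$ is admissible},\\0&\text{otherwise}.\end{cases}
\]
Put $L=H+\beta\log(2Q/P)$, so that $1\le L\le H+6\beta N\le7N$. By \eqref{lower},
\[
Z_k\le\Big(L-\tfrac12\log^+\frac{Y(k)}Q\Big)^+.
\]
Thus $Z\le L$, and $Z$ is supported on the finitely many vertices with $Y\le Q_1:=e^{2L}Q$. Note that $3Q_1\le e^{20N}P$. Since $C_k$ and $C'_k$ have equal areas, the function $G(x)=Z_{j(x)}-Z_{i(x)}$ satisfies
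\begin{equation}\label{balance}
\int_SG^+\,dA=\int_SG^-\,dA.
\end{equation}

\emph{Claim 2: $\int_SG^-\,dA\le CL$.}

Only points with $Z_i>0$ and $\xi\ne\eta$ contribute. At such a point $w_j\le w_i<a$ and $Y(i)\le Q_1$, so $\rho(i)\le2Q_1$. By \eqref{area}, those with $r\ge Q_1$ form a set of area at most $4A$. They contribute at most $4AL$.

Now let $r(x)<Q_1$. Since $W<a$ on the ray from $x$ to $\xi$,
\[
\delta'(x_0,j)\le\delta'(x_0,i)+\delta'(i,x)+r'(x)\le3e^aQ_1.
\]
So $j$ is admissible, and \eqref{gap} gives
\[
-G\le(\psi_i-w_i)-(\psi_j-w_j)\le\psi_i-\psi_j-g.
\]
As $w_i,w_j<a$, we have $\max(r,e^{-a}r')\le\min(e^{b_\xi},e^{b_\eta})$ on all of $\HH^2$. By Proposition \ref{dict}(2),
\[
Y(j)-Y(i)\le\lambda_{\xi\eta}=Jre^{g/2},\qquad\text{where }r=r(x),\quad J=|\nabla b_\xi-\nabla b_\eta|(x)\le2.
\]
Put $\zeta=\max(Y(i),Q)$. Then $\psi_i-\psi_j\le\frac32\log(1+Jre^{g/2}/\zeta)\le\frac34g+\frac32\log(1+Jr/\zeta)$. Hence
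\begin{equation}\label{neg}
G^-\le\Big(\tfrac32\log\big(1+Jr/\zeta\big)-\tfrac14g\Big)^+.
\end{equation}
Consider the scales $s_n=2^nQ$, from $n=0$ up to the first one with $s_n\ge Q_1$. There are at most $CL$ of them.

If $\zeta/48\le r<Q_1$, the right side of \eqref{neg} is at most $C$ times the number of scales with $\zeta\le s_n\le96r$. For fixed $n$, the points satisfying these inequalities have $\rho(i)\le2s_n$ and $r\ge s_n/96$. By \eqref{area} they form a set of area at most $C$. So this case contributes at most $CL$.

If $r<\zeta/48$, choose $n$ with $s_n\le\zeta<2s_n$. Then $\rho(x)\le4s_n$. Define $\tau(x)$ as in Lemma \ref{semi}(2) with $s=4s_n$ and $\ep=48$, so that $12r/s_n\le\tau\le1$. By \eqref{neg} and Lemma \ref{semi}(1) with $f=\ph$ and $b=b_\eta$,
\[
G^-\le\tfrac14\big(\tfrac12\tau J-g\big)^+\le\EE_\ph(x,\tau(x)).
\]
By Lemma \ref{semi}(2), each scale contributes at most $C$. This proves Claim 2.

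\medskip
On $\UU$ let $q=\min(w_i,a)-W$, which is nonnegative. Claim 1 gives $Z_j=a-w_j$ there, while $Z_i\le(a-w_i)^+$. Hence $G\ge\min(w_i,a)-w_j\ge q$. By \eqref{balance} and Claim 2,
\begin{equation}\label{cacc}
\int_\UU q\,dA\le CL.
\end{equation}

\emph{Claim 3: $\int_\UU(r/Y)|\nabla W|\,dA\le C\sqrt{LN}$.}

The function $f=\min(\ph',\ph+a)$ is a potential, and $f=\ph'$ on $\UU$. For almost every $x\in\UU$ we may apply Lemma \ref{semi}(1) with $b=b_\xi+\min(w_i,a)\ge f$. At $x$ we have $b-f=q$ and $\nabla b-\nabla f=-\nabla W$. Thus
\[
\tau|\nabla W|\le2q+6\,\EE_f(x,\tau)\qquad(0<\tau\le1).
\]
Let $\ep=\frac16\sqrt{L/N}\le\frac12$. Divide $\UU$ into the $N$ shells $e^nP\le Y<e^{n+1}P$. On the $n$th shell $r\le\rho\le s:=2e^{n+1}P$. Define $\tau(x)$ there as in Lemma \ref{semi}(2). Then $\tau\le1$ and $r/Y\le C\tau/\ep$. Summing over the shells and using \eqref{cacc},
\[
\int_\UU\frac rY|\nabla W|\,dA\le\frac C\ep\,(L+N\ep^2)\le C\sqrt{LN}.
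\]
This proves Claim 3.

\medskip
The gradient of $\min(W,a)$ vanishes almost everywhere on $\{W\ge a\}$. So the coarea formula and Claim 3 give
\[
\int_P^{e^NP}\Big(\int_{\{Y=\sigma\}}|\nabla\min(W,a)|\,ds\Big)\frac{d\sigma}\sigma\le C\sqrt{LN}.
\]
Hence there is a regular level $\sigma>2P$ along which the total variation of $\min(W,a)$ is at most $C\sqrt{L/N}\le C_0\sqrt{\beta+H/N}$. Let $\Omega$ be the component of $\{Y\le\sigma\}$ containing $x_0$, together with the bounded components of its complement. It contains the connected set $\{Y\le P\}$, and its boundary lies in $\{Y=\sigma\}$. Its complement is connected because $\Sigma$ has one end.
\end{proof}

\section{Proof of Theorem \ref{exist}}\label{sec-exist}

\subsection{Outline of the proof}
Uniqueness follows from Theorem \ref{main} and \eqref{fiala}. For existence we solve the problem on closed surfaces and pass to a limit. We need some further properties of $h$, also proved in Section \ref{hyp}.

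\begin{lemma}\label{height}
Let $(T,l)$ be a Delaunay PL metric, assumed complete in (2)--(4).

(1) Along a straight segment with $d$-arclength $t$, the function $h^2+t^2$ is convex.

(2) $d(x,V)\le h(x)$ and $\delta(x,y)\le2d(x,y)+h(x)+h(y)$.

(3) Each $x\in\Delta\setminus V$ is joined, by a path on which $h\ge h(x)$, to a point $z$ with $d(z,V)=R_\Delta$.

(4) Each $x\in\Delta\setminus V$ is joined, by a geodesic of $S$ whose length $t$ satisfies $\cosh t=R_\Delta/h(x)$, to a point where $\ph=\log R_\Delta$.
\end{lemma}

The hypothesis on the circumradii gives
\begin{equation}\label{small}
r\le h=o(\rho)\qquad\text{as }\rho\to\infty.
\end{equation}
Choose $\theta\in(0,1)$ such that $\sum K_i$ and $\sum\bar K_i$ are at most $2\pi\chi(\Sigma)-2\theta$. Choose $\Sigma_0$ as in Section \ref{outline}, with no vertex on its boundary, and so large that
\[
\sum_{i\notin\Sigma_0}\big(|K_i|+|\bar K_i|\big)\le\theta.
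\]

Cut $(\Sigma,d)$ along polygonal Jordan curves which enclose $\Sigma_0$, avoid $V$ and tend to infinity. Close up each compact piece with a polyhedral disk. We obtain closed PL surfaces $\widehat\Sigma_n$ with hyperbolic surfaces $S_n$. Delaunay cells are determined by their empty circumdisks \cite{BoS}. So each compact subset of $\Sigma$ is, for large $n$, a subset of $\widehat\Sigma_n$ on which $S_n$ and $S$ agree.

Prescribe the curvature $\bar K$ at the old vertices of $\widehat\Sigma_n$. The amount still required by Gauss--Bonnet is positive. Divide it equally among the new vertices, which we take so numerous that each share is less than $2\pi$. Theorem \ref{glsw} gives a Delaunay PL metric $(T_n,l_n)$ with this curvature and with hyperbolic surface $S_n$. The subscript $n$ marks the objects attached to it. Fix $x_*\in S$, and scale $l_n$ so that $\ph_n(x_*)=0$. By \eqref{fiala}, the bounds \eqref{area} hold for $l$ and for all $l_n$ with one constant $A$.

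The functions $\ph_n$ are $1$-Lipschitz. After passing to a subsequence, they converge locally uniformly on $S$ to a function $\ph_\infty$. Near $i\in V$, write the Busemann function of $l_n$ as $b_i+w^n_i$. Fix a horocycle about $i$ which bounds a cusp of area less than $2\pi-\bar K_i$. By Proposition \ref{dict}(3), the cell of $i$ for $l_n$ meets this horocycle, and at a common point $w^n_i=\ph_n-b_i$. So $w_i^n$ is bounded, and we may assume that it converges for every $i$. It also follows that $\rho_n$ is bounded on each compact subset of $\Sigma$, uniformly for large $n$.

\begin{proposition}\label{compact}
(1) There is a constant $C$ such that $\ph_\infty\le\frac12\dist(x_*,\cdot)+C$ on $S$.

(2) For each compact $X\subset S$, the triangles of $(T_n,l_n)$ which meet $X$ have circumradii bounded uniformly for large $n$.

(3) For each $M$, some compact subset of $\Sigma$ contains $\{\rho_n\le M\}$ for all large $n$.
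\end{proposition}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $X\subset S$ be compact. By Proposition \ref{compact}(2) and Lemma \ref{height}(2), $\rho_n$ is uniformly bounded on the triangles of $T_n$ which meet $X$. By part (3) of the proposition, these triangles lie in a fixed compact subset of $\Sigma$. Their edges have bounded lengths $\lambda_{\xi\eta}e^{(w^n_i+w^n_j)/2}$, where $\lambda$ refers to $l$. Only finitely many geodesics of $S$ between two given cusps have $\lambda$ below a given bound. So there are finitely many possibilities for these triangles.

We may let $X$ contain a horocycle about any given vertex. A diagonal subsequence of $T_n$ therefore stabilizes on each compact subset of $\Sigma$ to a locally finite triangulation $\bar T$ with vertex set $V$. The edge lengths converge to positive numbers $\bar l$. The limit triangles are nondegenerate since the circumradii stay bounded. Thus $(\bar T,\bar l)$ is a Delaunay PL metric with curvature $\bar K$ and hyperbolic surface $S$. Its height function $\bar h=\lim h_n$ satisfies $\bar h\le2e^{\ph_\infty}$.

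Suppose $\bar l$ is not complete. By the Hopf--Rinow theorem for length spaces \cite[Theorem 2.5.28]{BBI}, there is a shortest path $\gamma:[0,t_0)\to\Sigma$ from $o$, of finite length $t_0$, which leaves every compact set. For fixed $t$, Lemma \ref{height}(2) gives
\[
\limsup_n\rho_n(\gamma(t))\le1+2t_0+\bar h(\gamma(t)).
\]
So $\bar h(\gamma(t))\to\infty$ as $t\to t_0$, by Proposition \ref{compact}(3). In particular a final piece of $\gamma$ avoids $V$ and is straight. By Lemma \ref{height}(1), $\bar h$ is eventually increasing along it. There $ds\le(dt+d\bar h)/\bar h$, so
\[
\dist(x_*,\gamma(t))\le\log\bar h(\gamma(t))+C.
\]
On the other hand, Proposition \ref{compact}(1) gives $\log\bar h\le\frac12\dist(x_*,\cdot)+C$. Hence $\bar h$ is bounded along $\gamma$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{compact}}
The strict Cohn-Vossen inequalities are used in the following lemma, which excludes narrow necks.

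\begin{lemma}\label{neck}
Let $\Gamma\subset S\setminus\Sigma_0$ be a smooth Jordan curve, bounding the compact region $\Omega\subset\Sigma$. Give $\Omega$ the metric $d$, or $d_n$ with $n$ large, and let $\ell$ be the length of $\Gamma$. If $\Omega\supset\Sigma_0$, then the distance from $\Gamma$ to $\Sigma_0$ is at most $\ell/\theta$. Otherwise every point of $\Omega$ is within distance $\ell/\theta$ of $\Gamma$.
\end{lemma}

\begin{proof}
By approximation we may assume that $\Gamma$ is polygonal. Let $\Omega_t$ be the set of points of $\Omega$ at distance more than $t$ from $\Gamma$. Let $\ell(t)$ be the length of its boundary and $\omega(t)$ the sum of the curvatures in it. The Fiala--Hartman inequality for parallel curves \cite[\S\S2--3]{BZ} states that
\[
\ell(t)\le\ell-\int_0^t\big(2\pi\chi(\Omega_s)-\omega(s)\big)\,ds
\]
as long as $\Omega_t\ne\emptyset$. It is enough to show that the integrand is at least $\theta$.

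Suppose $\Omega_s\supset\Sigma_0$. Each boundary curve of $\Omega_s$ separates, and $\Omega\setminus\Omega_s$ is connected. So each component of $\Omega_s$ has one boundary curve. One component has the topology of $\Sigma_0$ and the others are disks. Thus $\chi(\Omega_s)\ge\chi(\Sigma)$, while $\omega(s)\le2\pi\chi(\Sigma)-\theta$. If $\Omega$ does not contain $\Sigma_0$, it is a disk disjoint from $\Sigma_0$. The same reasoning then gives $\chi(\Omega_s)\ge1$ and $\omega(s)\le\theta$.
\end{proof}

We shall also use the following consequence of \eqref{area}, obtained by summing over dyadic scales. It holds for $l$ and for each $l_n$:
\begin{equation}\label{logarea}
\int_{\{\rho\le s\}}(r/\rho)^2\,dA\le C\log2s\qquad(s\ge1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{compact}]
(1) Since $|\nabla\log\rho|\le r/\rho$, \eqref{small} shows that $\log\rho\le\ep\dist(x_*,\cdot)+C_\ep$ for every $\ep>0$. So it suffices to prove
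\begin{equation}\label{holder}
\ph_\infty\le C\log\rho+C.
\end{equation}
Fix $x\in S$, let $n$ be large, and put $P=\rho(x)$ and $t=\ph_n(x)$. We may assume that $t$ is large. The constants below do not depend on $x$ or $n$. Let $D$ be the $d$-diameter of $\Sigma_0$. By \eqref{small}, the set
\[
X_0=\Sigma_0\cup\{\rho\le2+4D+2h\}
\]
is compact. Choose $C_1$ with $\rho_n<C_1$ on $X_0$ for all large $n$.

Let $z$ be the point given by Lemma \ref{height}(3) for $x$ and $l_n$. Its $d_n$-distance from the vertices is at least $h_n(x)\ge e^t$. On the path from $x$ to $z$ we have $\rho_n\ge r_n\ge h_n/2\ge e^t/2$.

Let $\sigma\in[C_1,e^{t/2}]$ be a regular value of $\rho_n$. The curves in $\{\rho_n=\sigma\}$ lie in the disk $\widehat\Sigma_n\setminus\Sigma_0$, so each of them separates $\widehat\Sigma_n$. One of them, $\Gamma$, separates $\Sigma_0$ from both $x$ and $z$. It meets a $\delta$-shortest path from $o$ to $x$, hence it meets $\{\rho\le P\}$. We claim that
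\begin{equation}\label{alt}
\int_{\Gamma\cap\{\rho\le2P\}}\frac r\rho\,ds\ge\frac\theta{16}\qquad\text{or}\qquad\int_\Gamma r_n\,ds\ge\frac\theta4e^t.
\end{equation}

Suppose the first inequality fails. Then $\Gamma\subset\{\rho\le2P\}$, and $\rho$ varies along $\Gamma$ by a factor less than $2$. So the $d$-length of $\Gamma$ is at most $\theta\rho(y)/4$ for every $y\in\Gamma$. If $\Gamma$ enclosed $\Sigma_0$ in $\Sigma$, Lemma \ref{neck} would give $y\in\Gamma$ with $d(y,\Sigma_0)\le\rho(y)/4$. Lemma \ref{height}(2) would then give $\rho(y)\le1+2D+\rho(y)/2+h(y)$, that is, $y\in X_0$. This contradicts $\sigma\ge C_1$.

So $\Gamma$ bounds a disk in $\Sigma\setminus\Sigma_0$, and this disk contains $z$. Each point of $\Gamma$ is within $d_n$-distance $h_n\le2\sigma\le e^t/2$ of a vertex. Hence $d_n(z,\Gamma)\ge e^t/2$. By Lemma \ref{neck}, the $d_n$-length of $\Gamma$ is at least $\theta e^t/2$. This gives the second inequality in \eqref{alt}.

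By the coarea formula and \eqref{area} for $l_n$, the second inequality holds only for a set of $\sigma$ of measure at most $C$. Integrate the first one against $d\sigma/\sigma$ over the remaining values. The coarea formula, the Cauchy--Schwarz inequality and \eqref{logarea} give
\[
\frac\theta{16}\Big(\frac t2-C\Big)\le\int_{\{\rho\le2P,\ \rho_n\le e^{t/2}\}}\frac r\rho\cdot\frac{r_n}{\rho_n}\,dA\le C\sqrt{t\log2P}.
\]
Thus $t\le C\log P+C$, which proves \eqref{holder}.

(2) Suppose that, along a subsequence, points $x_n\in X$ lie in triangles of $T_n$ with circumradii $R_n\to\infty$. The numbers $h_n(x_n)$ stay between two positive constants. By Lemma \ref{height}(4), a geodesic of $S_n$ of length $\log R_n+O(1)$ joins $x_n$ to a point where $\ph_n=\log R_n$. Since $\ph_n$ is $1$-Lipschitz, $\ph_n\ge t-C$ at the point of this geodesic at distance $t$ from $x_n$. For fixed $t$ these points stay in a compact subset of $S$. In the limit we find, for every $t$, a point within distance $t$ of $X$ where $\ph_\infty\ge t-C$. This contradicts (1).

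(3) Enlarge $\Sigma_0$ to $\Sigma_1$ by adding a closed collar which contains no vertex. On any triangle, \eqref{model} gives $|dz|\ge(h^2/R_\Delta)\,ds$. By (2), the $d_n$-width of the collar is therefore bounded below. By Lemma \ref{neck}, there is $c>0$ with the following property: for each compact subset of $\Sigma$ and all large $n$, every smooth Jordan curve of $S$ in that subset which encloses $\Sigma_1$ has $\delta_n$-length at least $c$.

Choose $s_0$ with $\Sigma_1\subset\{\rho<s_0\}$. For a regular value $\sigma\ge s_0$, let $\Omega^\sigma$ be the ball $\{\rho\le\sigma\}$ together with the bounded components of its complement. Its boundary is one curve enclosing $\Sigma_1$. Fix a regular value $s_1>s_0$. Suppose that, for arbitrarily large $n$, the connected set $\{\rho_n\le M\}$ is not contained in $\Omega^{s_1}$. Then it meets $\partial\Omega^\sigma$ for all regular $\sigma\in[s_0,s_1]$. Each of these curves has $\delta_n$-length at least $c$ inside $\{\rho_n\le M+c\}$. As before,
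\[
c\log\frac{s_1}{s_0}\le\int_{\{\rho\le s_1,\ \rho_n\le M+c\}}\frac r\rho\,r_n\,dA\le C(M+c)\sqrt{\log2s_1}.
\]
This is false when $s_1$ is large in terms of $M$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}
Let $\mathcal D(u,v)=\sum_{ij\in E}(u_i-u_j)(v_i-v_j)$ and $\mathcal D(u)=\mathcal D(u,u)$. Let $K(u)$ be the curvature of $u*l$. For an edge $ij$ with opposite angles $\alpha,\alpha'$, one has $\partial K_i/\partial u_j=-(\cot\alpha+\cot\alpha')$ \cite{Luo}. At $u=0$ this sum of cotangents is $2/\sqrt3$. So there is $\ep_0>0$ such that, whenever $\mathcal D(u)\le\ep_0$, the metric $u*l$ has acute triangles and
\[
K_i(u)-K_i(0)=\sum_{j\sim i}c_{ij}(u)(u_i-u_j),\qquad c_{ij}(u)=c_{ji}(u)\in[1,2].
\]
Here $c_{ij}(u)$ is the mean of $\cot\alpha+\cot\alpha'$ over the metrics $(tu)*l$, $0\le t\le1$.

By a theorem of Benjamini and Schramm \cite{BeS}, a transient planar graph of bounded degree carries a bounded non-constant harmonic function $f$ with $\mathcal D(f)<\infty$. Scale it so that $\mathcal D(f)\le\ep_0/2$. Exhaust $V$ by finite sets $V_n$. Consider the compact convex set of functions $u$ with $u=f$ outside $V_n$, $|u|\le\sup|f|$ and $\mathcal D(u)\le\ep_0$. Send $u$ to the function which equals $f$ outside $V_n$ and is harmonic on $V_n$ for the weights $c(u)$. This map is continuous. It preserves the set, by the maximum principle and Dirichlet's principle. By Brouwer's theorem it has a fixed point $u^n$, and $K(u^n)=K(0)$ on $V_n$.

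A subsequence of $u^n$ converges pointwise to a bounded $u$ with $\mathcal D(u)\le\ep_0$ and $K(u)=K(0)$. The edge differences converge weakly in $\ell^2$. Since $f$ is harmonic, $\mathcal D(u^n,f)=\mathcal D(f)$ for all $n$. Hence $\mathcal D(u,f)=\mathcal D(f)>0$, and $u$ is not constant. The metric $u*l$ is acute and bi-Lipschitz to $l$, so it is Delaunay and complete.

For the last assertion, divide the annulus $k\le|z|\le k+1$, $k\ge1$, into $n_k=3+\lceil k(\log k)^{1+\ep}\rceil$ equal sectors. Rotate the annuli generically and add the unit disk. The dual of this decomposition is a simplicial triangulation of bounded degree, with area growth $O(s^2(\log s)^{1+\ep})$. Send a unit flow from the central vertex to infinity, giving each edge between consecutive layers the fraction of the circle shared by its two cells. The energy of this flow is at most $C\sum1/n_k<\infty$, so the graph is transient. \qed

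\begin{remark}\label{twoends}
Take the hexagonal plane modulo a horizontal translation, and number its rows by $n\in\mathbb Z$. For small distinct $c_+,c_->0$, let $u=c_+n$ on the rows $n\ge0$ and $u=c_-|n|$ on the rows $n\le0$. Then $u*l$ is a complete Delaunay metric on the cylinder. It is flat off row $0$ and has quadratic area growth. The cone angle on row $0$ is a symmetric function of $c_+$ and $c_-$. Exchanging $c_+$ and $c_-$ thus preserves the curvature and changes $u$ by a non-constant function.
\end{remark}

\section{The viewpoint of hyperbolic geometry}\label{hyp}
We now prove Proposition \ref{dict} and Lemma \ref{height}. For closed surfaces much of this is standard \cite{EP,BoS,S}, and the foundations for non-compact surfaces are developed in \cite{LLRZ}. We give the arguments in the form needed here.

\subsection{PL metrics vs. Busemann functions}
\begin{proof}[Proof of Proposition \ref{dict}(1) and (2)]
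By \eqref{model}, $\log h$ is $1$-Lipschitz on $S$ and $|dz|\le h\,ds$. Along a path of finite hyperbolic length, $h$ stays between two positive constants, and the $d$-length is finite. So the path converges to a point of $\Sigma\setminus V$, and $S$ is complete. On an edge at $i$, the formula for $b_i$ depends only on the length of that edge. So the functions on the triangles at $\xi$ are restrictions of one Busemann function $b_\xi$.

If $z\in\Delta$ has barycentric coordinates $t_k$, then $\sum t_k|z-z_k|^2=h^2$, and hence $\sum t_ke^{b_k}=h$. This gives
\begin{equation}\label{bary}
d(\cdot,V)\le h,\qquad r\le h.
\end{equation}
Along the ray from any $x\in\HH^2$ to $\xi$, the function $\log h-b_\xi$ is nondecreasing. By \eqref{model} it is at most $\log2$ once the ray lies in a triangle at $\xi$. So $h\le2e^{b_\xi}$ on $\HH^2$, and $h\le2r$.

It follows that this ray has $d$-length at most $2e^{b_\xi(x)}$. Since $d$ is complete, only finitely many vertices have a lift with $b_\xi(x)\le C$. Each has finitely many such lifts, because small horoballs about its lifts are disjoint. This proves (1).

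For (2), use upper half-plane coordinates $(x,y)$ with $\xi=\infty$, $\eta=0$ and
\begin{equation}\label{uhp}
b_\xi=-\log y,\qquad b_\eta=\log\frac{\lambda^2(x^2+y^2)}{4y}
\end{equation}
for a suitable $\lambda>0$. Then $|\nabla b_\xi-\nabla b_\eta|=2y/\sqrt{x^2+y^2}$, so $\lambda_{\xi\eta}=\lambda$. On the geodesic $\xi\eta$, with a suitable arclength $t$, we have $\min(e^{b_\xi},e^{b_\eta})=\frac\lambda2e^{-|t|}$, whose integral is $\lambda$. At the midpoint of an edge $ij$, \eqref{model} gives $e^{b_i}=e^{b_j}=l_{ij}/2$. Hence $\lambda=l_{ij}$.
\end{proof}

\subsection{Delaunay triangulations and Voronoi cells}
Throughout, $\Delta$ and $\Delta'$ are the triangles on the two sides of an edge $ij$, and $\alpha,\alpha'$ are their angles facing it.

\begin{proof}[Proof of Lemma \ref{height}]
(1) Unfold the triangles along the segment. On each of them $h^2+|z|^2$ is affine with gradient $2z_\Delta$. Across the edge $ij$ its normal derivative jumps by $l_{ij}(\cot\alpha+\cot\alpha')\ge0$.

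(2) The first inequality is in \eqref{bary}. The second is close to the spanner estimate of \cite{DFS}. Since $r\,ds\le h\,ds\le|dz|+|dh|$, it suffices to bound the variation of $h$ along a $d$-shortest path by $d(x,y)+h(x)+h(y)$. The path is straight between vertices, and $h=0$ at vertices. At an interior local maximum $t_0$ of $h$, part (1) gives $h(t)^2\ge h(t_0)^2-(t-t_0)^2$ on the straight piece through $t_0$. Hence $h(t_0)-h(t)\le|t-t_0|$ there. So on a maximal interval of monotonicity, the variation of $h$ is at most the length of the interval, unless the top is at $x$ or $y$. In that case it is at most $h(x)$ or $h(y)$.

(3) Along straight segments issuing from an interior point of $\Delta$, part (1) gives $h^2\ge R_\Delta^2-|z-z_\Delta|^2$. So these segments meet no vertex inside the circumcircle, and by completeness they extend up to it. The open circumdisk is thus \emph{empty}: it is isometrically immersed in $\Sigma\setminus V$. Its center has distance $R_\Delta$ from $V$, and $h\ge h(x)$ on the radius from $x$ to the center.

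(4) Lift $\Delta$ to $\HH^2$, and extend its identification with the graph of $h$ to an isometry of $\HH^2$ with the whole hemisphere. Let $c_\Delta$ correspond to the top of the hemisphere. Then $b_\xi(c_\Delta)=\log R_\Delta$ for the three vertices $\xi$ of $\Delta$. On $\Delta$, the function $1/h$ equals
\[
f_\Delta=R_\Delta^{-1}\cosh\dist(\cdot,c_\Delta).
\]
Take Fermi coordinates $(t,\nu)$ along the edge $ij$, centered at its midpoint, with $\nu>0$ in $\Delta$. Then
\[
f_\Delta=\frac2{l_{ij}}(\cosh t\cosh\nu-\cos\alpha\sinh\nu),\qquad f_{\Delta'}=\frac2{l_{ij}}(\cosh t\cosh\nu+\cos\alpha'\sinh\nu).
\]
The Delaunay condition gives $\cos\alpha+\cos\alpha'\ge0$, so $1/h=\min(f_\Delta,f_{\Delta'})$ near the edge. Along a geodesic starting inside $\Delta$ we therefore have $(1/h)''\le1/h$ in the sense of distributions, while $f_\Delta''=f_\Delta$. Hence
\begin{equation}\label{hull}
1/h=\min_\Delta f_\Delta\qquad\text{on }\HH^2.
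\end{equation}
For any lifted vertex $\eta$, this gives $f_\Delta e^{b_\eta}\ge e^{b_\eta}/h\ge\frac12$. Along the ray from $c_\Delta$ to $\eta$, the left side tends to $e^{b_\eta(c_\Delta)}/(2R_\Delta)$. So $b_\eta(c_\Delta)\ge\log R_\Delta$, and $\ph(c_\Delta)=\log R_\Delta$. The geodesic from $x$ to $c_\Delta$ is the required one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dict}(3)--(5)]
Let $\xi\eta$ be a lift of the edge $ij$, and use the coordinates \eqref{uhp}. The bisector $\{b_\xi=b_\eta\}$ consists of the points $\frac2{l_{ij}}(\sin\vartheta,\cos\vartheta)$. The arc of it between $c_\Delta$ and $c_{\Delta'}$ is given by
\begin{equation}\label{range}
\alpha-\tfrac\pi2\le\vartheta\le\tfrac\pi2-\alpha'.
\end{equation}
As the edge runs through the edges at $\xi$, these arcs form the graph of a continuous periodic function. The set $\{b_\xi=\ph\}$ is convex, contains the endpoints of the arcs, and contains the vertical ray above each of its points. Below an arc we have $b_\eta<b_\xi$. So $\{b_\xi=\ph\}$ is exactly the region on and above the graph, and $C_i$ is a compact neighborhood of $i$.

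Above one arc, use the coordinates $\vartheta$ and $r=1/y$, where $x=\frac2{l_{ij}}\sin\vartheta$. The region and its area element become
\[
0<r\le R(\vartheta):=\frac{l_{ij}}{2\cos\vartheta},\qquad dA=\frac{dr\,d\vartheta}{R(\vartheta)}.
\]
Its area is $\pi-\alpha-\alpha'$. Summing over the edges at $i$ gives $\Theta_i$, which proves (3).

Now read $(r,\vartheta)$ as Euclidean polar coordinates about $i$, with $\vartheta$ measured from the edge $ij$. The curve $r=R(\vartheta)$ over the range \eqref{range} is then the segment between the circumcenters of $\Delta$ and $\Delta'$. A disk centered on this segment with $i$ on its boundary lies in the union of the two empty circumdisks. So a point with $r<R(\vartheta)$ has distance $r$ from $V$, and the radial segment is its only shortest path to $V$. These Euclidean triangles are therefore embedded in $\Sigma$ with disjoint interiors. Part (4) follows from
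\[
\int_0^{R}\min(r,s)^2\,\frac{dr}R\le\min(R,s)^2=2\int_0^{\min(R,s)}r\,dr.
\]

Finally, the points $c_\Delta$ are the vertices of the Voronoi decomposition, and $R_\Delta=e^{\ph(c_\Delta)}$. So $\ph$ determines $h$ by \eqref{hull}, and adding $c$ to $\ph$ multiplies $h$ by $e^c$. Since $|dz|^2=h^2ds^2-dh^2$, part (5) follows.
\end{proof}

\subsection{Theorem \ref{main} as a rigidity theorem for cone polyhedra}
Give $\Sigma\times\mathbb R_{>0}$ the metric $(|dz|^2+dy^2)/y^2$, and let
\[
\mathcal P(T,l)=\{(z,y):y\ge h(z)\}.
\]
This is a hyperbolic cone manifold with a vertical line of cone angle $\Theta_i$ over each vertex $i$. Its boundary is $S$, bent along the edges with dihedral angles $\alpha+\alpha'\le\pi$. For a Delaunay triangulation of the Euclidean plane it is the convex ideal polyhedron in $\HH^3$ considered in \cite{DGM}.

\begin{corollary}
Let $(T,l)$ and $(T',l')$ be complete Delaunay PL metrics on one-ended surfaces of finite genus, and let $l$ have quadratic area growth. Every isometry $\partial\mathcal P(T,l)\to\partial\mathcal P(T',l')$ which matches the cone angles at the ideal vertices extends to an isometry $\mathcal P(T,l)\to\mathcal P(T',l')$.
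\end{corollary}

\begin{proof}
The isometry extends over the cusps to a homeomorphism, by which we identify the two surfaces. By the proof of Theorem \ref{main}, $W$ is a constant $c$. Thus $d'=e^cd$ and $h'=e^ch$, and $(z,y)\mapsto(z,e^cy)$ is the extension.
\end{proof}

\end{document}
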